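\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\trivlist
  \item[\hskip\labelsep{\itshape #1.}]\upshape}{\nobreak\noindent
  $\square$\endtrivlist}
\newenvironment{other*}[1]{\trivlist
  \item[\hskip\labelsep{\itshape #1.}]\upshape}
  {\endtrivlist\bigbreak}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\CC{\mathbb C}
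\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\blambda{{\boldsymbol\lambda}}

\begin{document}
\title{A determinant that detects tensor product invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach an explicit determinant to a tensor product of irreducible
representations of $\SL_n$, and prove that it is a nonzero invariant
whenever some dilation of the highest weights admits one. This
strengthens the saturation theorem of Knutson and Tao. It implies that
Horn's inequalities govern Fuchsian systems without monodromy, and that a
constituent $V_\nu$ of $V_\lambda\otimes V_\lambda$ occurs in the
symmetric square if the number of odd parts of $\nu$ is divisible by
four, and in the exterior square otherwise.
\end{abstract}

\section{Introduction}
\label{se:Intro}
The invariants in a tensor product of irreducible representations of a
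simply-laced group can be counted by MV (Mirkovi\'c, Vilonen) polytopes
\cite{Anderson03,Kamnitzer10}, or equivalently by irreducible components
of Lusztig's nilpotent varieties; Baumann and Kamnitzer
\cite{Baumann-Kamnitzer12} set up the dictionary between the two models.
Such counts do not readily tell whether there is an invariant at all. For
$\SL_n$, the answer is given by the saturation theorem of Knutson and Tao
\cite{Knutson-Tao99}: provided that the centre acts trivially, there is
an invariant as soon as there is one after a dilation of the highest
weights. Together with Klyachko's work \cite{Klyachko98}, this reduces
the question to Horn's inequalities.

In this paper we show that the invariant predicted by the saturation
theorem can always be written down. Let $\lambda^1$, \dots, $\lambda^m$
be partitions with at most $n$ parts, of total size $nd$, and let $p_1$,
\dots, $p_m$ be distinct complex numbers. Given $m$ flags in $\CC^n$,
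look for a vector of rational functions that vanishes to order $d+1$ at
infinity, and whose pole at $p_j$ is bounded by $\lambda^j$ along the
$j$-th flag. This is a square linear system. Its determinant $\theta$,
viewed as a function of the flags, is an invariant linear form on
$V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^m}$. Our main result
(Theorem~\ref{th:Main}) says that, for every choice of the points~$p_j$,
$$\theta\neq0\quad\Longleftrightarrow\quad
\bigl(V_{r\lambda^1}\otimes\cdots\otimes V_{r\lambda^m}\bigr)^{\SL_n}
\neq0\ \text{ for some }r\geq1.$$
For $m=3$, the line $\CC\theta$ does not depend on the points. Thus every
nonzero Littlewood-Richardson multiplicity space contains a distinguished
line.

Since $\theta$ involves no general choice, it inherits the symmetries of
the configuration of points, and this gives information about plethysms.
Every constituent $V_\nu$ of $V_\lambda^{\otimes r}$ occurs in an
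eigenspace of the cyclic permutation that can be read off from $\nu$
(Theorem~\ref{th:Cyclic}). For $r=2$, the rule is as follows: if $V_\nu$
occurs in $V_\lambda\otimes V_\lambda$ and $\nu$ has $2s$ odd parts, then
$$V_\nu\subseteq S^2V_\lambda\ \text{ if $s$ is even},\qquad
V_\nu\subseteq{\textstyle\bigwedge^2}V_\lambda\ \text{ if $s$ is odd}.$$
Similarly, an irreducible representation of $\SL_n$ that carries a
nonzero invariant trilinear form carries a symmetric one or an
alternating one. Carr\'e and Leclerc \cite{Carre-Leclerc95} expressed the
multiplicities in $S^2V_\lambda$ and $\bigwedge^2V_\lambda$ as numbers of
domino tableaux, and the splitting of multiplicity spaces has recently
been studied by Gupta \cite{Gupta26}; we are not aware that the rule
above has been noticed. In another direction, we obtain a necessary and
sufficient condition for the existence of a Fuchsian system with given
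poles and exponents whose solutions are all polynomial
(Theorem~\ref{th:Fuchs}).

Determinants are not new in this subject. The proofs of the saturation
theorem by Derksen and Weyman \cite{Derksen-Weyman00} and by Belkale
\cite{Belkale04,Belkale06} are the closest antecedents of our work. The
determinants that appear there depend on an auxiliary quiver
representation, or on auxiliary flags, which must be chosen in general
position; the arguments, which go back to Schofield \cite{Schofield92},
proceed by deforming these auxiliary data. For $m=3$, we have no auxiliary
data to deform. Determinants such as $\theta$ are also familiar from the
theory of isomonodromic deformations, where they measure the effect of
Schlesinger transformations on tau functions \cite{Jimbo-Miwa81}. What is
new here is the nonvanishing.

Our method is to determine the splitting type of the vector bundle on
$\PP^1$ obtained by modifying the trivial bundle at the points $p_j$
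along general flags (Theorem~\ref{th:Split}). As in
\cite{Baumann-Kamnitzer12}, we thus compute the generic value of a
constructible function and find that it is a support function. The key
step is Proposition~\ref{pr:Orth}. From a section of the bundle and a
section of its dual, we build a vector field on the space of all such
data. The iterated derivatives of the first section stay in a
finite-dimensional space, yet they are obtained from one another by an
integral operator of Volterra type. Hence the kernel function of this
operator vanishes. This replaces the deformation of the auxiliary data,
and an induction in the style of Schofield completes the proof.

Our motivation was the conjecture of Kapovich and Millson
\cite{Kapovich-Millson06} that saturation holds for all simply-laced
groups; a proof for the even spin groups has recently been given in
\cite{OpenAI26}. We do not settle this conjecture. The definition of
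$\theta$ has an analogue in every simply-laced type, but our proofs are
confined to type $A$; see the remark at the end of
section~\ref{ss:Fuchs}.

\section{Filtered spaces and vector bundles}
\label{se:Filt}
In this section, we fix our notation for filtrations and define the
vector bundles that we want to study. The ground field is $\CC$, and $V$
is a vector space of dimension $n$.

\subsection{Recall on filtrations}
\label{ss:RecallFilt}
A dominant weight is a sequence of integers
$\lambda=(\lambda_1\geq\cdots\geq\lambda_n)$; we write $|\lambda|$ for
its sum. A filtration of $V$ of type $\lambda$ is a decreasing family of
subspaces $(F^k)_{k\in\ZZ}$ such that
$$\dim F^k=\#\{a\mid\lambda_a\geq k\}.$$
These filtrations form a partial flag variety $\Fl(\lambda)$.

Let $m\geq1$, let $\blambda=(\lambda^1,\ldots,\lambda^m)$ be a tuple of
dominant weights, and set
$$Y=\Fl(\lambda^1)\times\cdots\times\Fl(\lambda^m).$$
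The degree of $V$, endowed with $F=(F_1,\ldots,F_m)\in Y$, is
$\deg V=\sum_j|\lambda^j|$. A subspace $S$ and the quotient $V/S$ inherit
tuples of filtrations $F_S$ and $F_{V/S}$, and one has
$\deg V=\deg S+\deg V/S$. For $d\in\ZZ$, we set
$$\psi_d(F)=\max_{S\subseteq V}\,(\deg S-d\dim S).$$
If $N$ is an integer that bounds the absolute values of all the
$\lambda^j_a$, then
$$\deg S=\sum_{j=1}^m\Biggl(\;\sum_{k>-N}\dim(F_j^k\cap S)-N\dim
S\Biggr).$$
This number is an upper semicontinuous function of $(F,S)$. Since
Grassmannians are complete, $\psi_d$ is upper semicontinuous on $Y$.

We say that $F$ is semistable if $n\deg S\leq\dim S\,\deg V$ for each
subspace $S$. In this case,
\begin{equation}
\psi_d(F)=\max(0,\,\deg V-dn).
\label{eq:PsiSemistable}
\end{equation}

\subsection{The bundles $E(F)$}
\label{ss:Bundles}
To a filtration $(F^k)$ of $V$, we associate the lattice
$$L(F)=\Biggl\{\;\sum_kv_k\,t^{-k}\in V((t))\Biggm|v_k\in F^k\text{ for
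all }k\Biggr\}.$$
If the filtration has type $\lambda$ and if $(e_a)$ is an adapted basis
of $V$, then the vectors $t^{-\lambda_a}e_a$ form a basis of $L(F)$ over
$\CC[[t]]$. The dual lattice in $V^*((t))$ is associated to the
filtration $k\mapsto(F^{1-k})^\perp$. A series $\sum_lu_lt^l$ with
coefficients in $\End V$ maps $L(F)$ into itself if and only if
\begin{equation}
u_l(F^k)\subseteq F^{k-l}\quad\text{for all $k$ and $l$}.
\label{eq:Preserve}
\end{equation}

We now fix distinct points $p_1,\ldots,p_m$ in $\CC\subseteq\PP^1$. We
denote the coordinate on $\CC$ by $z$, and we expand functions at $p_j$
in powers of $t=z-p_j$. For $F\in Y$, let $E(F)$ be the sheaf of
$V$-valued rational functions on $\PP^1$ that are regular away from the
points $p_j$ and whose expansion at $p_j$ belongs to $L(F_j)$. This is a
vector bundle of rank $n$ and of degree $\deg V$. We set
$$A(F)=H^0\bigl(E(F)(-\infty)\bigr)\quad\text{and}\quad
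B(F)=H^0\bigl(E(F)^\vee(-\infty)\bigr).$$
Elements of these spaces are rational functions, with values in $V$ and
in $V^*$ respectively, which vanish at infinity. The Riemann-Roch theorem
and Serre duality give
\begin{equation}
\dim A(F)-\dim B(F)=\deg V.
\label{eq:RR}
\end{equation}

\begin{lemma}
\label{le:SubQuot}
Let $F\in Y$ and let $S$ be a subspace of $V$.
\begin{enumerate}
\item\label{it:SQa}
The space $A(F_S)$ consists of the elements of $A(F)$ with values in $S$,
and $B(F_{V/S})$ consists of the elements of $B(F)$ with values in
$S^\perp$.
\item\label{it:SQb}
We have $\dim A(F)\geq\psi_0(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion~\ref{it:SQa} is checked on Laurent coefficients. Together with
(\ref{eq:RR}), it gives $\dim A(F)\geq\dim A(F_S)\geq\deg S$ for each
$S$, whence~\ref{it:SQb}.
\end{proof}

Let $N$ be as above, and let $\mathcal R$ be the finite-dimensional space
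of rational functions that vanish at infinity, have poles of order at
most $N$ at the points $p_j$, and have no other pole. We denote by
$c_{j,k}(v)$ the coefficient of $(z-p_j)^{-k}$ in the expansion of a
function $v$ at $p_j$. Then $A(F)$ is the kernel of the map
\begin{equation}
\mathcal R\otimes V\to\bigoplus_{j=1}^m\ \bigoplus_{k=-N}^NV/F_j^k,
\qquad v\mapsto\bigl(c_{j,k}(v)\bigr).
\label{eq:KerA}
\end{equation}
As $F$ varies, these maps form a morphism of vector bundles over $Y$.
There is a similar description of $B(F)$ as a subspace of
$\mathcal R\otimes V^*$.

We denote by $Y^\circ$ the dense open subset of $Y$ on which $\dim A(F)$
is minimal. By (\ref{eq:RR}), both morphisms have constant rank over
$Y^\circ$. Therefore
$$\mathcal T=\{(F,v,w)\mid F\in Y^\circ,\ v\in A(F),\ w\in B(F)\}$$
is a vector bundle over $Y^\circ$. More precisely, the equations given by
(\ref{eq:KerA}) and by its analogue for $B(F)$ define the smooth variety
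$\mathcal T$ as a subscheme of
$Y^\circ\times(\mathcal R\otimes V)\times(\mathcal R\otimes V^*)$.

\section{The generic splitting type}
\label{se:Split}
Our aim in this section is to show that the inequality in
Lemma~\ref{le:SubQuot}~\ref{it:SQb} is in general an equality. We stress
that no assumption is made on the points $p_j$, beyond their being
distinct.

\begin{theorem}
\label{th:Split}
For $F$ in a dense open subset of $Y$, one has
$$\dim H^0\bigl(E(F)\otimes\OO(-d-1)\bigr)=\psi_d(F)\quad\text{for all }
d\in\ZZ.$$
In particular, if a general $F\in Y$ is semistable, then for general $F$
the bundle $E(F)$ is a direct sum of line bundles whose degrees differ by
at most one.
\end{theorem}

The proof is given in section~\ref{ss:Induction}.

\begin{other*}{Example}
Semistability alone does not suffice. Take $n=2$, $m=4$ and
$\lambda^j=(1,0)$, and let $F_j^1$ be the line spanned by $(1,p_j)$.
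These four lines are distinct, so $F$ is semistable. However
$(1,z)/\prod_j(z-p_j)$ is a section of $E(F)$ that vanishes to order $3$
at infinity, and $E(F)\cong\OO(3)\oplus\OO(1)$.
\end{other*}

\subsection{A vector field}
\label{ss:VectField}
We write elements of $V$ as columns and elements of $V^*$ as rows. To a
point $(F,v,w)$ in $\mathcal T$, we associate the rational function
$$\varphi(z)=v(z)\,w(z),$$
with values in $\End V$. It is regular away from the points $p_j$, it
vanishes to order at least $2$ at infinity, and its expansion at $p_j$
maps $L(F_j)$ into itself.

\begin{lemma}
\label{le:Residue}
For each point in $\mathcal T$ and each $j$, we have
$\Res_{p_j}\varphi(z)\,dz=0$.
\end{lemma}
\begin{proof}
Let $\xi\in\End V$, and let $F(s)$ be obtained from $F$ by replacing
$F_j$ with $\exp(s\xi)F_j$. Since the spaces $A(F)$ form a vector bundle
over the open set $Y^\circ$, there is a holomorphic family
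$v_s\in A(F(s))$, defined for small $s$, with $v_0=v$. Let
$\dot v\in\mathcal R\otimes V$ be its derivative at $s=0$.

For $i\neq j$, the expansion of $\dot v$ at $p_i$ belongs to $L(F_i)$. At
$p_j$, we differentiate the relation $\exp(-s\xi)v_s\in L(F_j)$ and get
$\dot v-\xi v\in L(F_j)$. Thus the form $w\dot v\,dz$ is regular on
$\PP^1\setminus\{p_j\}$, and it has the same residue at $p_j$ as
$w\xi v\,dz=\tr(\xi\varphi)\,dz$. This residue vanishes by the residue
theorem, and $\xi$ is arbitrary.
\end{proof}

Fix a point $z_0\in\CC\setminus\{p_1,\ldots,p_m\}$. By
Lemma~\ref{le:Residue}, the primitive
$$M(z)=\int_{z_0}^z\varphi(x)\,dx$$
is a rational function, regular on $\PP^1\setminus\{p_1,\ldots,p_m\}$.
Let $C_j\in\End V$ be the constant term of its expansion at $p_j$. If
$\sum_l\varphi_lt^l$ is the expansion of $\varphi$ at $p_j$, then
$$M-C_j=t\sum_{l\neq-1}\frac{\varphi_l}{l+1}\,t^l.$$
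The criterion (\ref{eq:Preserve}) bears on each coefficient separately,
so
\begin{equation}
(M-C_j)\,L(F_j)\subseteq L(F_j).
\label{eq:MPreserves}
\end{equation}

Let $\OO(\mathcal T)$ be the algebra of regular functions on
$\mathcal T$. We regard $v$, $w$, $\varphi$ and $M$ as matrices with
entries in
$$\OO(\mathcal T)\otimes\CC\bigl[z,(z-p_1)^{-1},\ldots,(z-p_m)^{-1}\bigr].$$
This is legitimate for $M$, because $M$ is obtained from $\varphi$ by a
fixed linear map between finite-dimensional spaces. A vector field on
$\mathcal T$ acts on the first factor of this tensor product; it
therefore commutes with $d/dz$ and with the evaluation at $z_0$.

\begin{lemma}
\label{le:VectField}
There is a regular vector field $\partial$ on $\mathcal T$ such that
$$\partial v=Mv\quad\text{and}\quad\partial w=-wM.$$
\end{lemma}
\begin{proof}
Let $(F,v,w)\in\mathcal T$. By (\ref{eq:MPreserves}), the expansion of
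$Mv$ at $p_j$ is the sum of $C_jv$ and of an element of $L(F_j)$. Hence
$Mv\in\mathcal R\otimes V$, and likewise $wM\in\mathcal R\otimes V^*$.
Over the ring $\CC[\varepsilon]/(\varepsilon^2)$, consider the point
$$\Bigl(\bigl((1+\varepsilon C_j)F_j\bigr)_j,\ v+\varepsilon Mv,\
w-\varepsilon wM\Bigr).$$
It satisfies the equations of $\mathcal T$. Indeed, by
(\ref{eq:MPreserves}), the expansions at $p_j$ of
$$(1-\varepsilon C_j)(v+\varepsilon Mv)=v+\varepsilon(M-C_j)v
\quad\text{and}\quad
(w-\varepsilon wM)(1+\varepsilon C_j)=w-\varepsilon w(M-C_j)$$
lie in the scalar extensions of $L(F_j)$ and of its dual. We thus get a
tangent vector to $\mathcal T$, which depends regularly on $(F,v,w)$.
\end{proof}

\subsection{Orthogonality}
\label{ss:Orth}
For $(F,v,w)\in\mathcal T$, the scalar function $w(z)v(z)$ is regular on
$\PP^1$ and vanishes at infinity, so it is zero. The next proposition
says that the pairing still vanishes when $v$ and $w$ are evaluated at
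different points.

\begin{proposition}
\label{pr:Orth}
Let $F\in Y^\circ$, $v\in A(F)$ and $w\in B(F)$. Then $w(x)\,v(z)=0$ for
all $x$ and $z$ in $\CC\setminus\{p_1,\ldots,p_m\}$.
\end{proposition}
\begin{proof}
Set $K(x,z)=w(x)v(z)$, and assume that $K\neq0$ at some point
$\tau\in\mathcal T$. At this point, we can write
$$K(x,z)=(z-x)^e\,K_1(x,z),$$
where $e\geq0$, and where $K_1$ is regular on
$(\CC\setminus\{p_1,\ldots,p_m\})^2$ and does not vanish identically on
the diagonal. We choose $z_0$ such that $K_1(z_0,z_0)\neq0$, and we use
this $z_0$ to define $M$ and $\partial$.

Define matrices $G_k$ by $G_0=\id$ and $G_{k+1}=\partial G_k+G_kM$. By
Lemma~\ref{le:VectField}, we have $\partial^kv=G_kv$. Since $M(z_0)=0$,
we also have $G_k(z_0)=0$ for $k\geq1$. We claim that
\begin{equation}
G_k'=k\,G_{k-1}\,\varphi\quad\text{for }k\geq1,
\label{eq:Gk}
\end{equation}
where the prime denotes $d/dz$. For $k=1$, this reads $M'=\varphi$. If
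(\ref{eq:Gk}) holds for $k$, then the relation
$\partial\varphi=M\varphi-\varphi M$ gives
\begin{align*}
G_{k+1}'&=k\,\partial(G_{k-1}\varphi)+k\,G_{k-1}\varphi M+G_k\varphi\\
&=k\,(\partial G_{k-1}+G_{k-1}M)\,\varphi+G_k\varphi\\
&=(k+1)\,G_k\varphi,
\end{align*}
which proves the claim.

Let $v_k$ be the value of $\partial^kv$ at the point $\tau$. Since $v$ is
a regular map from $\mathcal T$ to $\mathcal R\otimes V$, each $v_k$
belongs to the finite-dimensional space $\mathcal R\otimes V$. On the
other hand, integrating (\ref{eq:Gk}) from $z_0$ to $z$ and multiplying
by $v(z)$, we obtain
$$v_{k+1}(z)=(k+1)\int_{z_0}^zv_k(x)\,K(x,z)\,dx.$$
If the Taylor expansion of $v_k$ at $z_0$ begins with $u\,(z-z_0)^a$,
where $u\in V$ is nonzero, then that of $v_{k+1}$ begins with
$$(k+1)\,\frac{a!\;e!}{(a+e+1)!}\,K_1(z_0,z_0)\;u\,(z-z_0)^{a+e+1}.$$
Now $v_0\neq0$, because $K\neq0$. It follows that all the functions $v_k$
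are nonzero, and that their orders of vanishing at $z_0$ are strictly
increasing. They are therefore linearly independent, which is a
contradiction.
\end{proof}

\subsection{The induction}
\label{ss:Induction}
We can now prove the theorem stated at the beginning of the section.

\begin{proof}[Proof of Theorem~\ref{th:Split}]
We first treat the case $d=0$, by induction on $n$ and for all
$\blambda$ at once. There is nothing to prove if $n=0$. Let
$\Omega\subseteq Y^\circ$ be the dense open subset on which both
$\dim A(F)$ and $\psi_0(F)$ take their minimal values. By
Lemma~\ref{le:SubQuot}~\ref{it:SQb}, it is enough to find one
$F\in\Omega$ such that $\dim A(F)\leq\psi_0(F)$.

Pick $F\in\Omega$. If $A(F)=0$, we are done. Otherwise, let $v$ be a
nonzero element of $A(F)$, and let $S\neq0$ be the subspace spanned by
its values. Let $\overline Y$ be the variety of tuples of filtrations of
$V/S$ that have the same types as $F_{V/S}$. By induction, the equality
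$\dim A=\psi_0$ holds on a dense open subset
$\overline\Omega\subseteq\overline Y$.

Let $H\subseteq\GL(V)$ be the group of automorphisms that fix $S$
pointwise. It is connected and it maps onto $\GL(V/S)$. For $h\in H^m$,
set $hF=(h_1F_1,\ldots,h_mF_m)$. The two conditions
$$hF\in\Omega\quad\text{and}\quad(hF)_{V/S}\in\overline\Omega$$
define nonempty open subsets of the irreducible variety $H^m$, so they
can be met simultaneously. Moreover $(hF)_S=F_S$, so $v\in A(hF)$. After
replacing $F$ with $hF$, we may thus assume that
$F_{V/S}\in\overline\Omega$. There is then a subspace $S'\supseteq S$
such that $\dim A(F_{V/S})=\deg S'/S$.

By Proposition~\ref{pr:Orth}, every element of $B(F)$ has its values in
$S^\perp$, so $B(F)=B(F_{V/S})$ by Lemma~\ref{le:SubQuot}~\ref{it:SQa}.
Using (\ref{eq:RR}) for $V$ and for $V/S$, we get
$$\dim A(F)=\deg V-\deg V/S+\dim A(F_{V/S})=\deg S+\deg S'/S=\deg S'
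\leq\psi_0(F),$$
as desired.

Let now $d\in\ZZ$. Shifting the filtration $F_1$ so as to subtract $d$
from all the entries of $\lambda^1$ has the effect of tensoring $E(F)$ by
$\OO(-d)$ and of subtracting $d\dim S$ from each $\deg S$. The formula
for $d$ thus holds on a dense open subset of $Y$. Only finitely many
values of $d$ need to be considered: for any $F$, both sides are equal to
$0$ if $d\geq mN$, and to $\deg V-dn$ if $d\leq-mN$.

Finally, let $F$ be general and semistable. By (\ref{eq:PsiSemistable})
and the Riemann-Roch theorem, no twist of $E(F)$ has both $H^0\neq0$ and
$H^1\neq0$. Hence $E(F)$ cannot have two summands $\OO(a)$ and $\OO(b)$
with $a-b\geq2$.
\end{proof}

\begin{other*}{Remark}
A triple of filtrations also defines a torus-equivariant vector bundle on
$\PP^2$ (see \cite{Klyachko98}), whose restriction to a general line is
$E(F)$. For a semistable bundle on $\PP^2$, the
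Grauert-M\"ulich-Spindler theorem says that \emph{consecutive} degrees in
the generic splitting type differ by at most one.
Theorem~\ref{th:Split} says that for a general semistable equivariant
bundle, \emph{all} these degrees differ by at most one.
\end{other*}

\section{The invariant $\theta$}
\label{se:Theta}
From now on, we assume that $n\geq1$, that the weights $\lambda^j$ are
partitions, and that
$$|\lambda^1|+\cdots+|\lambda^m|=nd$$
for an integer $d$. We denote the irreducible representation of $\GL(V)$
with highest weight $\lambda$ by $V_\lambda$, and we set
$$\Inv(\blambda)=\Hom_{\SL(V)}\bigl(V_{\lambda^1}\otimes\cdots\otimes
V_{\lambda^m},\,\CC\bigr).$$
The divisibility assumption is harmless, since without it the centre of
$\SL(V)$ forces this space to be zero.

\subsection{Definition}
\label{ss:DefTheta}
Fix a volume form on $V$, and an integer $N$ at least as large as all the
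parts $\lambda^j_a$. On $\Fl(\lambda^j)$, we have the line bundle
$$\mathcal L_j=\bigotimes_{k=1}^N\det(V/F_j^k)\cong
\bigotimes_{k=1}^N\det(F_j^k)^{-1}.$$
By the Borel-Weil theorem, its space of sections is the dual of
$V_{\lambda^j}$. Thus $\Inv(\blambda)$ is the space of
$\SL(V)$-invariant sections of the line bundle
$\mathcal L=\mathcal L_1\boxtimes\cdots\boxtimes\mathcal L_m$ on $Y$.

Write $\mathbf p=(p_1,\ldots,p_m)$. Let $R_{\mathbf p}$ be the subspace
of $\mathcal R$ formed by the functions that vanish to order at least
$d+1$ at infinity. It has the basis
\begin{equation}
\frac{z^i}{(z-p_1)^N\cdots(z-p_m)^N},\qquad0\leq i<mN-d.
\label{eq:BasisR}
\end{equation}
For $F\in Y$, consider the linear map
$$\Phi_F:R_{\mathbf p}\otimes V\to\bigoplus_{j=1}^m\ \bigoplus_{k=1}^N
V/F_j^k,\qquad v\mapsto\bigl(c_{j,k}(v)\bigr).$$
The $j$-th block of the target has dimension $nN-|\lambda^j|$, so the
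source and the target both have dimension $n(mN-d)$. We define
$$\theta_{\mathbf p}(F)=\det\Phi_F.$$
This is a section of $\mathcal L$. It is invariant under $\SL(V)$,
because $\Phi$ is equivariant. Thus $\theta_{\mathbf p}\in\Inv(\blambda)$.
Since $F_j^k=V$ for $k\leq0$, the kernel of $\Phi_F$ is
$H^0\bigl(E(F)(-(d+1)\infty)\bigr)$. As $E(F)$ has degree $nd$, it
follows that
\begin{equation}
\theta_{\mathbf p}(F)\neq0\quad\Longleftrightarrow\quad
E(F)\cong\OO(d)^{\oplus n}.
\label{eq:ThetaTrivial}
\end{equation}

\begin{other*}{Example}
Let $m=nd$ and $\lambda^j=(1,0,\ldots,0)$, so that $F_j^1$ is a line,
spanned by a vector $u_j$. Up to a nonzero scalar, $\theta_{\mathbf p}$
is the determinant of the $m\times m$ matrix whose $j$-th column is
obtained by stacking $u_j$, $p_ju_j$, \dots, $p_j^{d-1}u_j$.
\end{other*}

\subsection{Nonvanishing}
\label{ss:NonVanish}
\begin{theorem}
\label{th:Main}
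For any tuple $\mathbf p$ of distinct points, the following conditions
are equivalent.
\begin{enumerate}
\item\label{it:Ma}
The invariant $\theta_{\mathbf p}$ is not zero.
\item\label{it:Mb}
$\Inv(\blambda)\neq0$.
\item\label{it:Mc}
$\Inv(r\blambda)\neq0$ for some integer $r\geq1$.
\item\label{it:Md}
A general point in $Y$ is semistable.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications
\ref{it:Ma}$\;\Rightarrow\;$\ref{it:Mb}$\;\Rightarrow\;$\ref{it:Mc} are
clear.

The implication \ref{it:Mc}$\;\Rightarrow\;$\ref{it:Md} is the easy half
of the Hilbert-Mumford criterion; we recall the argument. Let $f$ be a
nonzero invariant section of $\mathcal L^r$, and let $F\in Y$ be such
that $f(F)\neq0$. Let $u$ be the tensor product of the Pl\"ucker vectors
of the subspaces $F_j^k$, for $1\leq j\leq m$ and $1\leq k\leq N$. Then
$f$ defines an invariant linear form that does not vanish on
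$u^{\otimes r}$, so the closure of the $\SL(V)$-orbit of $u$ does not
contain $0$. Given a subspace $S$ of dimension $s$, let $\CC^\times$ act
on $V$ with weight $n-s$ on $S$ and with weight $-s$ on a complement. The
lowest weight that occurs in the Pl\"ucker vector of $F_j^k$ is
$n\dim(F_j^k\cap S)-s\dim F_j^k$. Hence the lowest weight that occurs in
$u$ is $n\deg S-s\deg V$. This number cannot be positive, so $F$ is
semistable.

Lastly, assume~\ref{it:Md}. For general $F$, we have $\psi_d(F)=0$ by
(\ref{eq:PsiSemistable}). Theorem~\ref{th:Split} then says that $\Phi_F$
is injective, whence~\ref{it:Ma}.
\end{proof}

The implication \ref{it:Mc}$\;\Rightarrow\;$\ref{it:Mb} is the theorem of
Knutson and Tao \cite{Knutson-Tao99}, which we have not used.

\subsection{Fuchsian systems}
\label{ss:Fuchs}
By \cite{Klyachko98}, the conditions in Theorem~\ref{th:Main} hold if and
only if there are Hermitian matrices with spectra $\lambda^1$, \dots,
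$\lambda^m$ whose sum is $d\,\id$. The same conditions answer a question
about differential equations.

\begin{theorem}
\label{th:Fuchs}
Let $p_1$, \dots, $p_m$ be distinct complex numbers. Then
$\Inv(\blambda)\neq0$ if and only if there exist diagonalizable matrices
$A_1$, \dots, $A_m$, with eigenvalues $\lambda^1$, \dots, $\lambda^m$ and
with sum $d\,\id$, such that all the solutions of
$$\frac{dy}{dz}=\sum_{j=1}^m\frac{A_j}{z-p_j}\;y$$
are polynomial.
\end{theorem}
\begin{proof}
Assume that $\Inv(\blambda)\neq0$. By Theorem~\ref{th:Main} and
(\ref{eq:ThetaTrivial}), there is an $F$ such that $E(F)(-d\infty)$ is
trivial. Let $g(z)$ be a matrix whose columns form a basis of sections of
this bundle, and set $P=g^{-1}$. Near $p_j$, in a basis of $V$ adapted to
$F_j$, we have $P=h(t)\,t^{\lambda^j}$ with $h$ holomorphic and
invertible. Near infinity, $z^{-d}P$ is holomorphic and invertible, and
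elsewhere so is $P$. Thus $P$ is a polynomial. Moreover $P'P^{-1}$ has
simple poles at the points $p_j$, with residues conjugate to the diagonal
matrices $\lambda^j$, has no other pole, and is equal to $d/z+O(z^{-2})$
at infinity. So $P$ is a fundamental matrix of a system of the required
form.

Conversely, let $P$ be a fundamental matrix of such a system and set
$g=P^{-1}$. Then $g'=-g\sum_jA_j/(z-p_j)$. The lattice spanned at $p_j$
by the columns of $g$ is therefore stable under $t\,d/dt$, and this
operator acts by $-A_j$ on its reduction modulo $t$. A lattice stable
under $t\,d/dt$ contains the homogeneous components of its elements, so
it is of the form $L(F_j)$. The eigenvalues of $A_j$ show that $F_j$ has
type $\lambda^j$. Since $\sum_jA_j=d\,\id$, the matrix $z^dg$ is
holomorphic and invertible at infinity. The columns of $g$ thus
trivialize $E(F)(-d\infty)$, and $\theta_{\mathbf p}(F)\neq0$.
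\end{proof}

\begin{other*}{Remark}
For a simply-laced group, weights can be identified with coweights of the
adjoint group. A tuple of dominant weights whose sum lies in the root
lattice, together with a tuple of Borel subgroups, therefore defines a
topologically trivial principal bundle on $\PP^1$. One may ask whether
this bundle is trivial when the Borel subgroups are general and form a
semistable tuple. The level one theta function would then play the role
of $\theta$, and the conjecture of Kapovich and Millson would follow. We
do not know the answer. Our proof of Proposition~\ref{pr:Orth} relies on
the fact that $\varphi(z)$ has rank one, which makes the kernel $K$
scalar.
\end{other*}

\section{Symmetries}
\label{se:Sym}
A permutation of the indices $j$ that preserves the weights $\lambda^j$
acts on $\Inv(\blambda)$. In this section, we apply
Theorem~\ref{th:Main} to symmetric configurations of points, and so
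produce eigenvectors for these permutations.

\subsection{M\"obius transformations}
\label{ss:Mobius}
\begin{lemma}
\label{le:Mobius}
Let $\mathbf p$ and $\mathbf q$ be two tuples of distinct points in
$\CC$, and assume that $\gamma\in\PGL_2(\CC)$ maps $q_j$ to $p_j$ for
each $j$. Then $\theta_{\mathbf q}$ is the product of
$\theta_{\mathbf p}$ by a nonzero scalar.
\end{lemma}
\begin{proof}
Let $h$ be a rational function with divisor
$(d+1)(\infty-\gamma^{-1}\infty)$; it is invertible at each~$q_j$. The
map $f\mapsto h\,(f\circ\gamma)$ is an isomorphism from $R_{\mathbf p}$
onto $R_{\mathbf q}$. The coefficient of $(z-q_j)^{-k}$ in
$h\,(f\circ\gamma)$ is a linear combination of the numbers $c_{j,l}(f)$
with $l\geq k$, in which $c_{j,k}(f)$ has a nonzero coefficient. As
$F_j^l\subseteq F_j^k$ for $l\geq k$, these linear combinations define a
block triangular automorphism of $\bigoplus_{j,k}V/F_j^k$, whose diagonal
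blocks are scalars independent of $F$. The maps $\Phi_F$ for $\mathbf p$
and for $\mathbf q$ thus differ by isomorphisms whose determinants do not
depend on $F$.
\end{proof}

In particular, for $m=3$ the space $\CC\theta_{\mathbf p}$ is independent
of $\mathbf p$.

\begin{proposition}
\label{pr:FiniteGroup}
Let $\Gamma$ be a subgroup of $\PGL_2(\CC)$ that permutes the points
$p_j$, and assume that $\lambda^j$ depends only on the orbit of $p_j$.
Let $\Gamma$ act on $\Inv(\blambda)$ by permuting the tensor factors. If
$\Inv(\blambda)\neq0$, then $\CC\theta_{\mathbf p}$ is a line stable
under $\Gamma$.
\end{proposition}
\begin{proof}
Permuting the filtrations in $\Phi_F$ amounts to permuting the points and
reordering the blocks of the target. Thus an element of $\Gamma$ maps
$\theta_{\mathbf p}$ to $\pm\theta_{\mathbf q}$, where $\mathbf q$ is the
image of $\mathbf p$ under an element of $\Gamma$. We conclude by
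Lemma~\ref{le:Mobius} and Theorem~\ref{th:Main}.
\end{proof}

\subsection{Cyclic permutations}
\label{ss:Cyclic}
When $\Gamma$ is cyclic, it is easy to compute the character by which it
acts on $\theta$.

\begin{theorem}
\label{th:Cyclic}
Let $r\geq2$ and let $\zeta$ be a primitive $r$-th root of unity. Let
$\lambda$ and $\nu$ be partitions such that $V_\nu$ occurs in
$V_\lambda^{\otimes r}$. Then $V_\nu$ occurs in the eigenspace of the
cyclic permutation of the factors for the eigenvalue
$$\epsilon=(-1)^{(r-1)|\lambda|}\;\zeta^{\sum_a\nu_a(\nu_a-1)/2}.$$
\end{theorem}
\begin{proof}
Choose $d\geq\nu_1$ and define a partition $\kappa$ by
$\kappa_a=d-\nu_{n+1-a}$. Since $|\nu|=r|\lambda|$, we have
$r|\lambda|+|\kappa|=nd$. We take
$$m=r+1,\qquad\blambda=(\lambda,\ldots,\lambda,\kappa),\qquad
\mathbf p=(\zeta,\zeta^2,\ldots,\zeta^r,0),$$
and we choose $N$ divisible by $2r$. Then $\Inv(\blambda)$ identifies
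with $\Hom_{\GL(V)}(V_\lambda^{\otimes r},V_\nu)$, and
$\theta=\theta_{\mathbf p}$ is nonzero by Theorem~\ref{th:Main}. For
$F\in Y$, set $F'=(F_2,\ldots,F_r,F_1,F_m)$, and identify the fibres of
$\mathcal L$ at $F$ and at $F'$ by permuting the tensor factors. It
suffices to show that
\begin{equation}
\theta(F')=\epsilon\;\theta(F).
\label{eq:Eigen}
\end{equation}
(The direction of the cycle is immaterial, because we may replace $\zeta$
with $\zeta^{-1}$.)

Let $\rho$ be the automorphism $v(z)\mapsto v(\zeta z)$ of
$R_{\mathbf p}\otimes V$. It multiplies the $i$-th function in
(\ref{eq:BasisR}) by $\zeta^i$. The dimension $D=mN-d$ of $R_{\mathbf p}$
is congruent to $-d$ modulo $2r$, so
$$\det\rho=\zeta^{nD(D-1)/2}=\zeta^{nd(d+1)/2}.$$

For $j\leq r$, we have $c_{j,k}(\rho v)=\zeta^{-k}c_{j+1,k}(v)$, where
$j+1$ is read modulo $r$; moreover
$c_{m,k}(\rho v)=\zeta^{-k}c_{m,k}(v)$. Hence
$\Phi_{F'}\circ\rho=T\circ\Phi_F$, where $T$ permutes the first $r$
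blocks of the target cyclically and multiplies each summand $V/F_j^k$ by
$\zeta^{-k}$.

These $r$ blocks have dimension $nN-|\lambda|$, so their permutation
contributes the sign $(-1)^{(r-1)|\lambda|}$ to $\det T$. The scalars in
these blocks contribute the $r$-th power of a power of $\zeta$, that
is,~$1$. For the last block, we note that
$$\sum_{k=1}^Nk\dim V/F_m^k=n\,\frac{N(N+1)}2-\sum_{a=1}^n
\frac{\kappa_a(\kappa_a+1)}2,$$
and that $r$ divides $N(N+1)/2$. Therefore
$$\det T=(-1)^{(r-1)|\lambda|}\;\zeta^{\sum_a\kappa_a(\kappa_a+1)/2}.$$
Finally
$$\sum_{a=1}^n\frac{\kappa_a(\kappa_a+1)-d(d+1)}2=
\sum_{a=1}^n\frac{\nu_a(\nu_a-1)}2-d\,|\nu|,$$
and $r$ divides $|\nu|$. Thus $\det T/\det\rho=\epsilon$, which gives
(\ref{eq:Eigen}).
\end{proof}

\begin{other*}{Remark}
For $\lambda=(1)$, the multiplicity space is an irreducible
representation of the symmetric group, and the eigenvalues of a long
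cycle are given by the major indices of the standard tableaux of shape
$\nu$ \cite{Kraskiewicz-Weyman01}. The eigenvalue in
Theorem~\ref{th:Cyclic} then corresponds to the largest major index.
\end{other*}

\subsection{Squares and cubes}
\label{ss:SquaresCubes}
\begin{corollary}
\label{co:Square}
Let $\lambda$ and $\nu$ be partitions such that $V_\nu$ occurs in
$V_\lambda\otimes V_\lambda$, and let $2s$ be the number of odd parts of
$\nu$. Then $V_\nu$ occurs in $S^2V_\lambda$ if $s$ is even, and in
$\bigwedge^2V_\lambda$ if $s$ is odd.
\end{corollary}
\begin{proof}
Take $r=2$ in Theorem~\ref{th:Cyclic}. As $|\nu|=2|\lambda|$, we have
$\epsilon=(-1)^{\sum_a\nu_a^2/2}$, and $\sum_a\nu_a^2$ is congruent to
$2s$ modulo $4$.
\end{proof}

Thus for each $\nu$, Horn's inequalities decide exactly whether $V_\nu$
occurs in the half of the tensor square designated by its number of odd
parts.

\begin{other*}{Example}
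For $\lambda=(2,1)$ and $n\geq4$, one has
\begin{align*}
S^2V_\lambda&\cong V_{(4,2)}\oplus V_{(2,2,2)}\oplus V_{(3,1,1,1)}\oplus
V_{(3,2,1)},\\
{\textstyle\bigwedge^2}V_\lambda&\cong V_{(4,1,1)}\oplus V_{(3,3)}\oplus
V_{(2,2,1,1)}\oplus V_{(3,2,1)}.
\end{align*}
The corollary accounts for all the summands, except for the copy of
$V_{(3,2,1)}$ in the symmetric square.
\end{other*}

\begin{corollary}
\label{co:Cube}
Let $\lambda$ be a partition with at most $n$ parts such that $V_\lambda$
carries a nonzero $\SL_n$-invariant trilinear form. Set $d=3|\lambda|/n$,
and let $2s$ be the number of indices $a\in\{1,\ldots,n\}$ for which
$d-\lambda_a$ is odd. Then $V_\lambda$ carries a nonzero invariant
trilinear form that is symmetric if $s$ is even and alternating if $s$ is
odd.
\end{corollary}
\begin{proof}
By assumption, $V_\nu$ occurs in $V_\lambda\otimes V_\lambda$ for the
partition $\nu_a=d-\lambda_{n+1-a}$. We are thus in the situation of the
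proof of Theorem~\ref{th:Cyclic}, with $r=2$, $\kappa=\lambda$ and
$\mathbf p=(-1,1,0)$. Every permutation of three points is induced by a
M\"obius transformation. By Proposition~\ref{pr:FiniteGroup}, the
symmetric group on three letters therefore acts on the line
$\CC\theta_{\mathbf p}$ by a character. By (\ref{eq:Eigen}), this
character takes the value $(-1)^s$ on a transposition.
\end{proof}

For instance, the adjoint representation of $\SL_3$ carries a
two-dimensional space of invariant trilinear forms, and $\theta$ is a
nonzero multiple of $(X_1,X_2,X_3)\mapsto\tr([X_1,X_2]X_3)$.

\begin{thebibliography}{99}
\bibitem{Anderson03}
J.~E.~Anderson, A polytope calculus for semisimple groups,
\textit{Duke Math.\ J.\/} \textbf{116} (2003), 567--588.
\bibitem{Baumann-Kamnitzer12}
P.~Baumann, J.~Kamnitzer, Preprojective algebras and MV polytopes,
\textit{Represent.\ Theory\/} \textbf{16} (2012), 152--188.
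\bibitem{Belkale04}
P.~Belkale, Invariant theory of $\GL(n)$ and intersection theory of
Grassmannians, \textit{Int.\ Math.\ Res.\ Not.\/} (2004), 3709--3721.
\bibitem{Belkale06}
P.~Belkale, Geometric proofs of Horn and saturation conjectures,
\textit{J.\ Algebraic Geom.\/} \textbf{15} (2006), 133--173.
\bibitem{Carre-Leclerc95}
C.~Carr\'e, B.~Leclerc, Splitting the square of a Schur function into its
symmetric and antisymmetric parts, \textit{J.\ Algebraic Combin.\/}
\textbf4 (1995), 201--231.
\bibitem{Derksen-Weyman00}
H.~Derksen, J.~Weyman, Semi-invariants of quivers and saturation for
Littlewood-Richardson coefficients, \textit{J.\ Amer.\ Math.\ Soc.\/}
\textbf{13} (2000), 467--479.
\bibitem{Gupta26}
M.~Gupta, Splitting of multiplicity spaces into symmetric and alternating
parts, arXiv:2611.34318.
\bibitem{Jimbo-Miwa81}
M.~Jimbo, T.~Miwa, Monodromy preserving deformation of linear ordinary
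differential equations with rational coefficients II,
\textit{Phys.\ D\/} \textbf2 (1981), 407--448.
\bibitem{Kamnitzer10}
J.~Kamnitzer, Mirkovi\'c-Vilonen cycles and polytopes,
\textit{Ann.\ of Math.\/} \textbf{171} (2010), 245--294.
\bibitem{Kapovich-Millson06}
M.~Kapovich, J.~J.~Millson, Structure of the tensor product semigroup,
\textit{Asian J.\ Math.\/} \textbf{10} (2006), 493--539.
\bibitem{Klyachko98}
A.~A.~Klyachko, Stable bundles, representation theory and Hermitian
operators, \textit{Selecta Math.\ (N.S.)\/} \textbf4 (1998), 419--445.
\bibitem{Knutson-Tao99}
A.~Knutson, T.~Tao, The honeycomb model of $\GL_n(\CC)$ tensor products
I: Proof of the saturation conjecture, \textit{J.\ Amer.\ Math.\ Soc.\/}
\textbf{12} (1999), 1055--1090.
\bibitem{Kraskiewicz-Weyman01}
W.~Kra\'skiewicz, J.~Weyman, Algebra of coinvariants and the action of a
Coxeter element, \textit{Bayreuth.\ Math.\ Schr.\/} \textbf{63} (2001),
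265--284.
\bibitem{OpenAI26}
OpenAI, Tensor saturation for even spin groups, preprint (2026),
\texttt{github.com/openai/math}.
\bibitem{Schofield92}
A.~Schofield, General representations of quivers,
\textit{Proc.\ London Math.\ Soc.\/} \textbf{65} (1992), 46--64.
\end{thebibliography}
\end{document}
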